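\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}

\title[Torsion and Betti Numbers of Flag Complexes at a Given Prime]
{Torsion and Betti Numbers of Flag Complexes at a Given Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

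\begin{document}

\begin{abstract}
By results of Katzman and Javadekar, the eighth Betti number of an edge ideal is the first that can depend on the field. We ask where the dependence on a given characteristic $p$ begins. We prove that every finite abelian group $A$ is the torsion subgroup of the second homology of a flag complex with at most $(1+o(1))\sqrt{2\log_2|A|}$ vertices. For almost all primes $p$, this is asymptotically the least number of vertices that supports $p$-torsion in any degree. For these primes, dependence on $p$ begins in column $(1+o(1))\sqrt{2\log_2p}$ in each fixed row of the Betti table from the third on, and the first total Betti number that can depend on $p$ has index $\Theta(\sqrt{\log p})$. Torsion in the first homology needs more vertices, by an unbounded factor. For arbitrary simplicial complexes, we show that the least number of vertices is $(1+o(1))\log_2\log_2|A|$.
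\end{abstract}
\maketitle

\section{Introduction}

A flag complex is determined by its graph, since its faces are the cliques of that graph. Every finite complex has a flag subdivision, so any finite abelian group occurs in the homology of some flag complex. Subdivision, however, uses a great many vertices. In this article, we determine asymptotically how many vertices are needed to produce $p$-torsion, for almost every prime $p$.

The question comes from commutative algebra. Let $G$ be a finite simple graph on $\{x_1,\dots,x_n\}$, let $S=\mathsf k[x_1,\dots,x_n]$ for a field $\mathsf k$, and let $I(G)\subseteq S$ be the \emph{edge ideal}, generated by the products $x_ix_j$ over the edges of $G$. The rings $S/I(G)$ are the Stanley--Reisner rings of flag complexes. We say that $\beta_{i,j}$ \emph{detects} the prime $p$ if
\[
\beta_{i,j}^{\F_p}(S/I(G))\ne\beta_{i,j}^{\Q}(S/I(G))\quad\text{for some graph }G,
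\]
and we use the same term for the total Betti number $\beta_i$. Let $b(p)$ be the least $i$ such that $\beta_i$ detects $p$. By Hochster's formula, detection is controlled by the number $\tau_p(d)$, defined as the least number of vertices of a flag complex $X$ such that $\rH_d(X;\Z)$ has an element of order $p$.

The known independence results treat all primes at once. Terai and Hibi \cite{TeraiHibi} proved that $\beta_3$ and $\beta_4$ detect no prime. Katzman \cite{Katzman} proved the same for $\beta_5$ and $\beta_6$, and found that $\beta_8$ detects $2$. Javadekar \cite{Javadekar} settled the remaining case $\beta_7$ by showing that $\tau_p(d)\ge d+10$ for all $p$ and $d$. Thus $b(2)=8$. Adamaszek \cite{Adamaszek} classified the flag complexes on at most twelve vertices with torsion in degree one, and odd torsion in that degree first occurs on thirteen vertices \cite{EFHH}.

Much less is known for large $p$. The smallest general construction we are aware of is that of Booms, Erman and Yang \cite{BEY}, which gives a flag complex with $p$-torsion on $O(\log p)$ vertices, and hence $b(p)=O(\log p)$. In the other direction, the determinant estimate used by Kalai \cite{Kalai} gives only $b(p)=\Omega(\log\log p)$. Without the flag condition, Newman \cite{Newman} proved that the least number of vertices for torsion subgroup $A$ in a fixed degree $d$ is $\Theta((\log|A|)^{1/(d+1)})$. His method identifies vertices, and this does not preserve flagness.

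We find the answer for flag complexes, including the leading constant. Put
\[
\lambda(x)=\sqrt{2\log_2x}.
\]
A statement holds for \emph{almost all} primes if it holds on a set of primes of relative density one. Asymptotic notation in such a statement refers to $p\to\infty$ within that set.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro-main}\hfill
\begin{enumerate}
\item[{\rm (a)}] Every finite abelian group $A$ is the torsion subgroup of $\rH_2(X;\Z)$ for a flag complex $X$ with at most $(1+o(1))\lambda(|A|)$ vertices, as $|A|\to\infty$.
\item[{\rm (b)}] For almost all primes $p$, we have $\tau_p(d)>\lambda(p)$ for every $d$, and
\[
\tau_p(d)=(1+o(1))\sqrt{2\log_2p}\qquad\text{for every fixed }d\ge2.
\]
\item[{\rm (c)}] For almost all primes $p$, we have $\frac17\lambda(p)\le\tau_p(d)-2d\le(1+o(1))\lambda(p)$, uniformly in $d\ge2$.
\end{enumerate}
\end{theorem}

There are only $2^{\binom n2}$ graphs on $n$ vertices. So part (a) says that almost all the information in a graph can be transferred to the torsion of one homology group. In particular, flag complexes on $n$ vertices have $2^{(1/2+o(1))n^2}$ homotopy types. Part (b) fails for infinitely many primes, so the words ``almost all'' cannot be dropped (Remark~\ref{rem:exceptional}). For edge ideals, we obtain the following description of where a prime can be detected.

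\begin{corollary}[see Corollary~\ref{cor:betti}]\label{cor:intro}
For almost all primes $p$, the following hold.
\begin{enumerate}
\item[{\rm (a)}] For every fixed $r\ge3$, the least $i$ such that $\beta_{i,i+r}$ detects $p$ is $(1+o(1))\lambda(p)$.
\item[{\rm (b)}] Whenever $j-i\ge3$, the Betti number $\beta_{i,j}$ detects $p$ if $2i-j\ge(1+o(1))\lambda(p)$, and does not detect $p$ if $2i-j\le\frac18\lambda(p)$.
\item[{\rm (c)}] $\bigl(\frac{\sqrt3}2-o(1)\bigr)\lambda(p)\le b(p)\le(1+o(1))\lambda(p)$.
\end{enumerate}
\end{corollary}

The upper bounds hold for all primes. For example, $\beta_i$ detects every prime up to $2^{(1/2-o(1))i^2}$. We do not determine the optimal constants in parts (b) and (c) of the corollary.

The restriction to $d\ge2$ in Theorem~\ref{thm:intro-main} is necessary.

\begin{theorem}[see Theorem~\ref{thm:degree-one}]
As $p\to\infty$ through all primes, $\tau_p(1)=(\log p)^{1/2+o(1)}$ and $\tau_p(1)/\sqrt{\log p}\to\infty$.
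\end{theorem}

Our methods also apply to arbitrary complexes, that is, to all squarefree monomial ideals.

\begin{theorem}[see Theorem~\ref{thm:general}]\label{thm:intro-general}
As $|A|\to\infty$, the least number of vertices of a simplicial complex having $A$ as the torsion subgroup of one of its homology groups is $(1+o(1))\log_2\log_2|A|$.
\end{theorem}

Newman \cite{NewmanTypes} proved that simplicial complexes on $n$ vertices have at least $2^{2^{0.02n}}$ homotopy types for large $n$. He proposed a conjecture whose purpose was to replace $0.02$ by the optimal $1-o(1)$. Theorem~\ref{thm:intro-general} gives this optimal exponent unconditionally.

Let us outline the proof of Theorem~\ref{thm:intro-main}(a). We first realize any presentation of length $M$ in the first homology of a flag complex on $M^{1/2+o(1)}$ vertices. The relations are triangles of a Ruzsa--Szemer\'edi graph, and they are connected by Bene\v s networks. We then store the digits of $A$ in a graph on $N$ vertices, at nearly one bit for each pair of vertices. The link of each vertex contains a presentation that decodes about $N/2$ of these bits. The decoders do not depend on the digits, so a bounded number of them serve all $N$ vertices, at a cost of $N^{1/2+o(1)}$ further vertices. The use of digit expansions goes back to Speyer and Newman (see \cite{Newman}). Matching a counting bound by a construction in this way is in the spirit of Lupanov's theorem on Boolean circuits \cite{Lupanov}.

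Section~\ref{sec:reduction} relates Betti numbers to $\tau_p(d)$ and introduces marked graphs. Sections~\ref{sec:one} and~\ref{sec:two} contain the constructions in degrees one and two, and Section~\ref{sec:lower} contains the lower bounds. The results stated above are deduced in Section~\ref{sec:main}.

\section{Reduction to marked graphs}\label{sec:reduction}

In this section, we pass from Betti numbers to torsion, and from torsion to groups whose presentations can be read directly from a graph.

\begin{notation}
All graphs are finite and simple. We write $V(G)$ for the vertex set of $G$, $|G|$ for its cardinality, and $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. The clique complex and the independence complex of $G$ are $\Cl(G)$ and $\Ind(G)$. Each of the two constructions produces exactly the flag complexes. The complex $\{\emptyset\}$ is regarded as a sphere of dimension $-1$.

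Homology has integer coefficients unless indicated otherwise, and $\Tors$ denotes the torsion subgroup. We put $[n]=\{1,\dots,n\}$, $\tau_p(d)=\infty$ for $d\le0$, and $\mu(p)=\min_d\tau_p(d)$.
\end{notation}

\begin{remark}[cf.\ {\cite[Section 2]{Javadekar}}]\label{rem:hochster}
Hochster's formula \cite{Hochster} states that
\[
\beta^{\mathsf k}_{i,j}(S/I(G))=\sum_{|W|=j}\dim_{\mathsf k}\rH_{j-i-1}(\Ind(G)|_W;\mathsf k).
\]
By the universal coefficient theorem, each summand is at least as large over $\F_p$ as over $\Q$. It is larger exactly when $\Ind(G)|_W$ has $p$-torsion in degree $j-i-1$ or $j-i-2$. Adding isolated points to a complex preserves flagness and torsion. Hence $\beta_{i,j}$ detects $p$ if and only if
\[
j\ge\min\{\tau_p(j-i-1),\ \tau_p(j-i-2)\},
\]
and $\beta_i$ detects $p$ if and only if $i\ge b(p)=\min_{d}(\tau_p(d)-d-2)$. Also, suspension gives $\tau_p(d+1)\le\tau_p(d)+2$.
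\end{remark}

\begin{remark}[cf.\ \cite{Kalai}]\label{rem:hadamard}
The order of the torsion subgroup of the cokernel of an integer matrix of rank $t$ divides every $t\times t$ minor. The boundary matrices of a complex on $n$ vertices have at most $2^n$ columns in total, each of Euclidean length at most $\sqrt n$. By Hadamard's inequality, $\prod_d|\Tors\rH_d|\le n^{2^n}$. In particular, such a complex has $p$-torsion for at most $4^n$ primes $p$.
\end{remark}

\begin{notation}
A \emph{marked graph} is a graph $\Gamma$ with a family of subsets of $V(\Gamma)$, called \emph{marks}. Its \emph{size} is the number of vertices plus the number of marks. A clique is \emph{marked} if it is contained in a mark. Let $Q_d(\Gamma)$ be the group of oriented $d$-chains of $\Cl(\Gamma)$, modulo the marked $d$-simplices and the boundaries of all $(d+1)$-simplices.

For example, $Q_1(\Gamma)$ is generated by the oriented edges $[x,y]=-[y,x]$. Marked edges are zero, and every triangle gives the relation $[x,y]+[y,z]=[x,z]$.
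\end{notation}

The next lemma shows that a mark costs one vertex. It uses the idea behind Barmak's star clusters \cite{Barmak}.

\begin{lemma}\label{lem:marks}
For every marked graph $\Gamma$ of size $n$, there is a flag complex $X$ on $n$ vertices such that $\Tors\rH_d(X)\cong\Tors Q_d(\Gamma)$ for all $d\ge1$.
\end{lemma}

\begin{proof}
Let $Y=\Cl(\Gamma)$, and let $Y'$ be the subcomplex of marked cliques. Then $H_d(Y,Y')$ is a subgroup of $Q_d(\Gamma)$, and the quotient embeds in the free group $C_{d-1}(Y,Y')$. So these two groups have the same torsion. If there are no marks, take $X=Y$.

Otherwise, add one vertex $z_Z$ for every mark $Z$, and join it to the vertices of $Z$ and to all other new vertices. Let $X$ be the resulting clique complex, and let $X'$ be the union of the stars of the new vertices. Since $X$ is flag, any intersection of these stars is the star of a nonempty simplex, hence a cone. By the nerve lemma, $X'$ is contractible. Since $X=Y\cup X'$ and $Y\cap X'=Y'$, we get $\rH_d(X)\cong H_d(X,X')\cong H_d(Y,Y')$.
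\end{proof}

\section{Presentations in degree one}\label{sec:one}

In this section, we show that about $n^2$ arbitrary short relations can be imposed on the edges of a bipartite graph by using $n^{1+o(1)}$ vertices. The difficulty is that a flag complex contains every triangle of its graph, so no unwanted triangle may be created. We use two classical constructions.

\begin{remark}[see \cite{Benes}, {\cite[Section 3.2]{Leighton}}]\label{rem:benes}
For every $n\ge2$, there is a graph with $O(n\log n)$ vertices and edges, containing $2n$ distinct vertices $x^-,x^+$ for $x\in[n]$, with the following property. For every permutation $\pi$ of $[n]$, there are $n$ pairwise vertex-disjoint paths joining $x^-$ to $\pi(x)^+$, for $x\in[n]$.
\end{remark}

\begin{remark}[see \cite{Behrend,RS}]\label{rem:RS}
For every $M$, there is a tripartite graph on $M^{1/2+o(1)}$ vertices that has exactly $M$ triangles and in which every edge lies in exactly one triangle.
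\end{remark}

\begin{notation}
Let $\mathcal R$ be a list of integer linear relations among the oriented edges of a marked graph $\Gamma$. Its \emph{length} is the sum of the absolute values of all its coefficients. A marked graph $\Gamma^+$ is an \emph{extension of $\Gamma$ imposing $\mathcal R$} if $\Gamma$ is an induced subgraph of $\Gamma^+$, every mark of $\Gamma$ is a mark of $\Gamma^+$, and the inclusion induces an isomorphism $Q_1(\Gamma)/\langle\mathcal R\rangle\cong Q_1(\Gamma^+)$.
\end{notation}

We begin by identifying edges with a common initial vertex. A single network serves all of these vertices at once.

\begin{lemma}\label{lem:rotate}
Let $\Gamma$ be a marked graph of size at most $n$, where $n\ge2$, and let $H$ be an independent set of $\Gamma$. For each $h\in H$, let $f_h$ be an injective map from a subset of $N(h)$ to $N(h)$. Then $\Gamma$ has an extension of size $O(n\log n)$ imposing all the relations $[h,x]=[h,f_h(x)]$.
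\end{lemma}

\begin{proof}
Take a network as in Remark~\ref{rem:benes}, on new vertices, with terminals $x^-,x^+$ for every $x\in V(\Gamma)\setminus H$. Subdivide each of its edges once, and add the edges $xx^-$ and $xx^+$. No triangle has been created. Make each edge added so far a mark.

For each $h\in H$, extend $f_h$ to a permutation and choose disjoint paths realizing it. Keep the paths that start at $x^-$ with $x$ in the domain of $f_h$. They contain no terminals other than their own ends. Join $h$ to all vertices of these paths, including the subdivision vertices.

Since $H$ is independent, every new triangle consists of one vertex $h\in H$ and one new marked edge with both ends adjacent to $h$. Because of the subdivision, these marked edges are precisely the edges of the walks
\[
x,\ x^-,\ \dots,\ f_h(x)^+,\ f_h(x)
\]
along the paths kept for $h$. The new triangles therefore say that $[h,w]=[h,w']$ for consecutive vertices $w,w'$ of such a walk. Every new neighbour $w$ of $h$ lies on exactly one of these walks. Eliminating the new generators $[h,w]$ leaves exactly the required relations.
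\end{proof}

\begin{lemma}\label{lem:identify}
Let $\Gamma$ be a marked graph of size at most $n$, where $n\ge2$, and let $J,J'$ be independent sets, possibly equal. Let $[x_t,y_t]$, for $t\in T$, be distinct oriented edges with $x_t\in J$. Let $[x'_t,y'_t]$, for $t\in T$, be distinct oriented edges with $x'_t\in J'$. Then $\Gamma$ has an extension of size $O(n\log^5n)$ imposing $[x_t,y_t]=[x'_t,y'_t]$ for all $t\in T$.
\end{lemma}

\begin{proof}
Greedily choose colours $c_t\in[2n]$ such that $c_t\ne c_u$ whenever $t\ne u$ and either $x_t=x_u$ or $x'_t=x'_u$. Add new vertices $c$ and $c'$ for each colour $c$, and a new vertex $\hat x$ for each $x\in J$. For each $t$, add the path
\[
x_t,\ c_t,\ \hat x_t,\ c'_t,\ x'_t.
\]
By the choice of colours, these paths are edge-disjoint. Each new vertex has an independent neighbourhood, so there is no new triangle. Thus $Q_1$ has gained four free generators for each $t$.

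Now apply Lemma~\ref{lem:rotate} five times, taking for $H$ the independent sets $J$, $\{c\}_{c\in[2n]}$, $\{\hat x\}_{x\in J}$, $\{c'\}_{c\in[2n]}$ and $J'$ in turn, to impose the five equalities
\[
[x_t,y_t]=[x_t,c_t]=[\hat x_t,c_t]=[\hat x_t,c'_t]=[x'_t,c'_t]=[x'_t,y'_t].
\]
Each of the six oriented edges displayed determines $t$, so the maps $f_h$ needed are well defined and injective. Eliminating the four middle generators completes the proof.
\end{proof}

\begin{proposition}\label{prop:presentation}
Let $F$ be a bipartite graph without marks on at most $n$ vertices, and let $\mathcal R$ be a list of relations among its edges of length at most $n^2$. Then $F$ has an extension of size at most $n^{1+o(1)}$ imposing $\mathcal R$.
\end{proposition}

\begin{proof}
Orient all edges of $F$ away from one side $V_0$. They form a basis of $Q_1(F)$. We first rewrite the presentation $Q_1(F)/\langle\mathcal R\rangle$. Add a generator $o$ with the relation $o+o=o$. Write each member of $\mathcal R$ as $\sum_{j=1}^l\varepsilon_je_j=0$ with $\varepsilon_j=\pm1$. Replace it by the relations $s_j=s_{j-1}+\varepsilon_je_j$, where $s_1,\dots,s_{l-1}$ are new generators and $s_0=s_l=o$. The group is unchanged, and it now has $M\le n^2+1$ relations, each of the form $g_1+g_2=g_3$.

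Take a graph as in Remark~\ref{rem:RS}, disjoint from $F$ and with parts $V_1,V_2,V_3$, and match its triangles with these relations. If the triangle $v_1v_2v_3$, with $v_i\in V_i$, corresponds to $g_1+g_2=g_3$, label $[v_1,v_2]$, $[v_2,v_3]$ and $[v_1,v_3]$ by $g_1$, $g_2$ and $g_3$. Label each edge of $F$ by itself. Every generator occurs as a label. Hence, identifying equally labelled edges in $Q_1$ of the disjoint union gives exactly the desired group.

For each label, list its edges as $e_1,\dots,e_l$ and form the pairs $(e_j,e_{j+1})$. Over all labels, the first members of the pairs are distinct, and so are the second members. Each edge starts in one of the independent sets $V_0,V_1,V_2$, which divides the pairs into nine classes. Apply Lemma~\ref{lem:identify} to each class in turn. This multiplies the size by at most a fixed power of $\log n$.
\end{proof}

\section{Prescribed torsion in degree two}\label{sec:two}

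In this section, we encode a finite abelian group as a word, and then store the word in a graph at asymptotically one bit for each pair of vertices.

\begin{notation}
An \emph{alphabet of width $r$} is a finite set $\Sigma$, together with a finite set $R_a\subseteq\Z^r\oplus\Z^r$ for each $a\in\Sigma$. Given a word $w=a_1\cdots a_T$, let $E_0,\dots,E_T$ be copies of $\Z^r$. For $\rho\in\Z^r\oplus\Z^r$, let $\rho^{(t)}$ be the corresponding element of $E_{t-1}\oplus E_t$. Define
\[
P(w)=(E_0\oplus\dots\oplus E_T)\big/\bigl\langle\rho^{(t)}\mid t\in[T],\ \rho\in R_{a_t}\bigr\rangle.
\]
\end{notation}

\begin{lemma}\label{lem:word}
For every $q\ge2$, there is an alphabet with $2q+1$ letters such that every finite abelian group $A$ is isomorphic to $\Tors P(w)$ for a word $w$ of length at most
\[
\Bigl(\frac1{\log_2q}+\frac3q+o(1)\Bigr)\log_2|A|\qquad(|A|\to\infty).
\]
\end{lemma}

\begin{proof}
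We use width $2q$, and denote the basis of $E_t$ by $u_{t,i},z_{t,i}$ for $i\in[q]$. The letter $\#$ in position $t$ imposes $z_{t-1,i}=0$ and $z_{t,i}=0$ for all $i$. For $0\le a<q$ and $e\in\{1,q\}$, the letter $(a,e)$ in position $t$ imposes
\[
u_{t,i}=u_{t-1,i},\qquad z_{t,i}=qz_{t-1,i}+au_{t-1,i}\qquad(1\le i\le e).
\]
Suppose that $m$ has base $q$ digits $a_1,\dots,a_l$, starting with the most significant. By Horner's rule, the string $(a_1,e)\cdots(a_l,e)$ between two letters $\#$ contributes a direct summand of $P(w)$ with torsion subgroup $(\Z/m\Z)^e$.

Decompose $A$ into cyclic groups of prime power order, and write $A=A_0\oplus A_1^{q}$, where each such cyclic group occurs fewer than $q$ times in $A_0$. If $A_0$ has $k$ cyclic summands, then the $j$-th smallest has order at least $j/q$. So $|A|\ge k!/q^k$, which gives $k=o(\log|A|)$. Encode the summands of $A_0$ with $e=1$, and those of $A_1$ with $e=q$. Encoding $\Z/m\Z$ takes at most $\log_qm+2\le3\log_2m$ letters, including one $\#$. The total length is at most $1+\log_q|A_0|+2k+3\log_2|A_1|$, and $\log_2|A_1|\le\frac1q\log_2|A|$.
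\end{proof}

The following proposition is the main construction of the article.

\begin{proposition}\label{prop:store}
Fix an alphabet $\Sigma$ and an integer $L\ge2$ with $|\Sigma|\le\binom L{\lfloor L/2\rfloor}$. For every word $w$ of length at most $T$, there is a flag complex $X$ on at most $(1+o(1))\sqrt{2LT}$ vertices, as $T\to\infty$, such that $\Tors\rH_2(X)\cong\Tors P(w)$.
\end{proposition}

\begin{proof}
Let $r$ be the width of $\Sigma$. Assign distinct sets $J_a\subseteq[L]$ of cardinality $\lfloor L/2\rfloor$ to the letters $a\in\Sigma$. We also allow a blank letter, not in $\Sigma$, for which $R_a$ and $J_a$ are empty. Appending blanks does not change $\Tors P(w)$.

Fix $h\ge1$ and put $s=2h+3$. Let $N=sLm$ and $\kappa=hm$, where $m$ is the least positive integer for which $N\kappa\ge T$. Then
\begin{equation}\label{eq:N}
N=(1+o(1))\sqrt{(2+3/h)LT}.
\end{equation}
After appending blanks, write $w=w_1\cdots w_N$, where each $w_i$ has length $\kappa$. We construct a marked graph $\Omega$ of size $N+N^{1/2+o(1)}$ such that $\Tors Q_2(\Omega)\cong\Tors P(w)$. Since $h$ is arbitrary, the result then follows from \eqref{eq:N} and Lemma~\ref{lem:marks}. Implied constants may depend on $\Sigma$, $L$ and $h$.

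\textit{Step 1: A presentation with switches.}
Let $P^*$ be the abelian group generated by $E_0,\dots,E_\kappa$ and by symbols $y_{t,a,\rho,j}$, where $t\in[\kappa]$, $a\in\Sigma$, $\rho\in R_a$ and $j\in J_a$, subject to the relations
\begin{equation}\label{eq:switch}
\rho^{(t)}=\sum_{j\in J_a}y_{t,a,\rho,j}\qquad(t\in[\kappa],\ a\in\Sigma,\ \rho\in R_a).
\end{equation}
For $t\in[\kappa]$ and $j\in[L]$, the \emph{switch} $(t,j)$ is the set of all symbols $y_{t,a,\rho,j}$ with these values of $t$ and $j$. There are $L\kappa$ switches, each of bounded cardinality. To \emph{close} a switch is to set its members equal to zero.

The \emph{switches of a word} $a_1\cdots a_\kappa$ are the switches $(t,j)$ with $j\in J_{a_t}$. Suppose that we close exactly these. If $a=a_t$, then \eqref{eq:switch} becomes $\rho^{(t)}=0$. If $a\ne a_t$, then $J_a\not\subseteq J_{a_t}$. In that case, \eqref{eq:switch} contains a surviving symbol that occurs in no other relation, and it merely eliminates this symbol. The quotient of $P^*$ is thus the direct sum of $P(a_1\cdots a_\kappa)$ and a free group, with each $E_t$ mapping to the first summand in the natural way.

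\textit{Step 2: The decoder.}
We place the generators of $P^*$ on the edges of a bipartite graph $F$. The bases of $E_0$ and $E_\kappa$ are placed on $2r$ isolated edges. We call these two matchings the \emph{input port} and the \emph{output port}. Divide the other generators into $O(\kappa)$ groups, namely the switches and the remaining singletons. Index the groups by distinct pairs $(\alpha,\beta)$ of positive integers of size $O(\sqrt\kappa)$. Place the $\gamma$-th member of the group $(\alpha,\beta)$ on the edge from the left vertex $\alpha$ to the right vertex $(\beta,\gamma)$.

Then $F$ has $O(\sqrt\kappa)$ vertices, and each switch is the edge set of an induced star that is disjoint from the ports. The relations \eqref{eq:switch} have length $O(\kappa)$. By Proposition~\ref{prop:presentation}, $F$ has an extension $\Gamma$ of size at most $N^{1/2+o(1)}$ with $Q_1(\Gamma)=P^*$.

Take copies $\Gamma^c$ of $\Gamma$ for $c\in\Z/s\Z$. Form a graph $K$ by identifying the output port of $\Gamma^c$ with the input port of $\Gamma^{c+1}$ for every $c$, respecting the bases and the orientations. Each $\Gamma^c$ is an induced subgraph of $K$. Consecutive copies meet in a port, and other pairs of copies are disjoint.

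\textit{Step 3: The graph $\Omega$.}
Add a set $D=\{v_1,\dots,v_N\}$ of new vertices, and give $v_i$ the colour $c(v_i)=i\bmod s$. Put
\[
D_c=\bigl\{v\in D\mid c(v)-c\in\{2,3,\dots,h+1\}\bigr\}\qquad(c\in\Z/s\Z).
\]
Since $|D_c|=hLm=L\kappa$, we may fix a bijection from $D_c$ to the switches of $\Gamma^c$. Let $\sigma^c(v)\subseteq\Gamma^c$ be the star of the switch assigned to $v\in D_c$. Join each $v\in D$ to all vertices of
\[
K_v=\Gamma^{c(v)}\ \cup\bigcup_{c\,:\,v\in D_c}\sigma^c(v).
\]
If $v\in D_c$, then $\Gamma^c$ is disjoint from $\Gamma^{c(v)}$. Moreover, $\sigma^c(v)$ avoids the ports, so its vertices lie in no other copy and have all their $K$-neighbours in $\Gamma^c$. Thus the displayed union is disjoint, and it is an induced subgraph of $K$.

Inside $D$, we add two kinds of edges. The \emph{path edges} are $v_iv_{i+1}$ for $1\le i<N$. The \emph{data edges} are the pairs $v_iu$ such that $u\in D_{c(v_i)}$ and $\sigma^{c(v_i)}(u)$ corresponds to a switch of the word $w_i$. Since $s=2h+3$, the conditions $u\in D_{c(v)}$ and $v\in D_{c(u)}$ never hold together, and neither holds for a path edge $uv$.

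The marks of $\Omega$ are the following sets:
\begin{enumerate}
\item[{\rm (i)}] $V(K)$, and $D\cup\{x\}$ for every $x\in V(K)$;
\item[{\rm (ii)}] $D_c\cup V(\Gamma^c)$ for every $c$;
\item[{\rm (iii)}] $\{v\in D\mid c(v)=c\}\cup Z$ for every $c$ and every mark $Z$ of $\Gamma^c$.
\end{enumerate}
The size of $\Omega$ is at most $N+N^{1/2+o(1)}$.

\textit{Step 4: Computation of $Q_2(\Omega)$.}
The marks (i) kill exactly the triangles that do not have precisely one vertex in $D$. The remaining triangles are $[v,e]=[v,x,y]$, where $v\in D$ and $e=[x,y]$ is an edge of $K_v$. Among these, the marks (ii) kill those for which $e$ lies in a star $\sigma^c(v)$. The marks (iii) kill those for which $e$ is a marked edge of $\Gamma^{c(v)}$.

Now consider the tetrahedra. If a tetrahedron has zero, three or four vertices in $D$, then all its faces have been killed. A tetrahedron $[v,x,y,z]$ with one vertex in $D$ corresponds to a triangle of $K_v$, that is, of $\Gamma^{c(v)}$. It gives the relation $[v,x,y]+[v,y,z]=[v,x,z]$. So far, we have obtained the direct sum of $N$ copies of $Q_1(\Gamma)=P^*$, one for each $v_i$.

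Finally, a tetrahedron with two vertices $u,v\in D$ gives the relation $[u,e]=[v,e]$, where $uv$ is an edge and $e$ is a common edge of $K_u$ and $K_v$. Stars assigned to different vertices have no common edge, so there are two cases.

If $uv=v_iv_{i+1}$ is a path edge, then the common edges are those of the port shared by $\Gamma^{c(v_i)}$ and $\Gamma^{c(v_{i+1})}$. The relations identify $E_\kappa$ in the $i$-th copy of $P^*$ with $E_0$ in the next copy.

If $v=v_i$ and $u\in D_{c(v_i)}$ form a data edge, then the common edges are those of $\sigma^{c(v_i)}(u)$. For these edges, $[u,e]=0$ by (ii). The relations therefore close the corresponding switch in the $i$-th copy of $P^*$.

Hence exactly the switches of $w_i$ are closed in the $i$-th copy, and consecutive copies are glued along their ports. By Step 1, $Q_2(\Omega)$ is the direct sum of $P(w)$ and a free group.
\end{proof}

\section{Lower bounds for torsion in flag complexes}\label{sec:lower}

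In this section, we bound the number of primes that small flag complexes can see. We then show that torsion in a high degree forces torsion in a small induced subcomplex, and we bound the odd torsion in degree one. The first two results use the following branching argument, which is similar to the method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:branch}
Suppose that $\rH_{k-1}(\Ind(G);\F_p)\ne0$, and let $\Delta\ge2$ be an integer. Then there are an integer $c\ge0$ and an induced subgraph $G'$, with all degrees less than $\Delta$, such that
\[
|G'|\le|G|-c(\Delta+1)\qquad\text{and}\qquad\rH_{k-c-1}(\Ind(G');\F_p)\ne0.
\]
If $\Delta=2$, then $G'$ is a disjoint union of $k-c$ edges, and $|G|\ge2k+c$.
\end{lemma}

\begin{proof}
For every vertex $v$, there is an exact sequence
\[
\rH_{k-1}(\Ind(G\setminus v);\F_p)\longrightarrow\rH_{k-1}(\Ind(G);\F_p)\longrightarrow\rH_{k-2}(\Ind(G\setminus N[v]);\F_p).
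\]
If $v$ has degree at least $\Delta$, replace $(G,k)$ by whichever of $(G\setminus v,k)$ and $(G\setminus N[v],k-1)$ preserves the nonvanishing. Repeat as long as possible, and let $c$ count the steps of the second kind. If $\Delta=2$, then $G'$ has no isolated vertex, since $\Ind(G')$ is not a cone. So $G'$ is a disjoint union of $m$ edges and $\Ind(G')$ is a sphere of dimension $m-1$. Thus $m=k-c$ and $|G|\ge2(k-c)+3c$.
\end{proof}

In particular, we recover the bound $|G|\ge2k$ of Terai and Hibi \cite{TeraiHibi}.

\begin{proposition}\label{prop:count}\hfill
\begin{enumerate}
\item[{\rm (a)}] For almost all primes $p$, we have $\mu(p)>\lambda(p)$.
\item[{\rm (b)}] The Betti number $\beta_i$ detects at most $2^{(2/3+o(1))i^2}$ primes.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are $(1+o(1))2^{\binom n2}/n!$ graphs on $n$ vertices up to isomorphism (see \cite[Chapter 9]{HP}). Take $n=\lfloor\lambda(x)\rfloor$. Every prime $p\le x$ with $\mu(p)\le\lambda(p)$ occurs in the torsion of a flag complex on exactly $n$ vertices. By Remark~\ref{rem:hadamard}, the number of such primes is $O(x\,4^n/n!)=o(x/\log x)$.

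(b) Suppose that $\beta_i$ detects $p$. By Remark~\ref{rem:hochster}, there are an integer $k\ge2$ and a graph $G$ on $n=k+i+1$ vertices such that $\rH_{k-1}(\Ind(G))$ has $p$-torsion. Then $\rH_{k-1}(\Ind(G);\F_p)\ne0$. Hence $n\ge2k$, and so $n\le2i+2$.

Apply Lemma~\ref{lem:branch} with $\Delta=\lceil\sqrt n\rceil$. We get $c\le\sqrt n$ and an induced subgraph $G'$ with at least $2(k-c)$ vertices and at most $n^{3/2}$ edges. There are $2^{o(i^2)}$ choices for $k$, for the vertex set of $G'$ and for its edges. The number of pairs of vertices not contained in $G'$ is at most
\[
\tfrac12\bigl((i+k)^2-4k^2\bigr)+o(i^2)\le\tfrac23i^2+o(i^2).
\]
So there are at most $2^{(2/3+o(1))i^2}$ possibilities for $G$, and each accounts for at most $4^{2i+2}$ primes.
\end{proof}

Counting graphs directly does not control $\tau_p(d)-2d$ when $d$ is large. The next result does, because its bound does not involve the homological degree.

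\begin{proposition}\label{prop:local}
Let $G$ be a graph on $2k+\ell$ vertices such that $\rH_{k-1}(\Ind(G))$ has $p$-torsion. Then some induced subcomplex of $\Ind(G)$ on at most $7\ell$ vertices has $p$-torsion in its homology. Consequently, $\tau_p(d)\ge2d+2+\frac17\mu(p)$ for all $p$ and $d$.
\end{proposition}

\begin{proof}
We use augmented chains and cochains, and write $*$ for the join of chains. Call a cocycle with coefficients in $\F_p$ \emph{liftable} if its class is the reduction of an integral class. By the Bockstein sequence and the universal coefficient theorem, all cocycles of degree $j$ are liftable if and only if $\rH_j$ has no $p$-torsion.

\textit{Step 1: A matching and its complement.}
By Lemma~\ref{lem:branch}, $G$ has an induced matching $M$ with $k-c$ edges, where $0\le c\le\ell$. We regard subsets of $M$ also as graphs, and write $\#M'$ for the number of edges of $M'\subseteq M$. The set $U=V(G)\setminus V(M)$ has $\ell+2c$ elements. For $W\subseteq U$, let $M(W)$ consist of the edges of $M$ having an end adjacent to a vertex of $W$. Put $f(W)=|W|-\#M(W)$, and let $G_W$ be the subgraph induced on $W\cup V(M(W))$. If $f(W)\ge c$, then
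\[
|G_W|\le3|W|-2c\le3\ell+4c\le7\ell.
\]
It is enough to find $W$ with $f(W)\ge c$ such that $\Ind(G_W)$ has $p$-torsion.

For an independent set $\sigma\subseteq U$, let $X_\sigma$ be the independence complex of the graph obtained from $M$ by deleting all neighbours of vertices of $\sigma$. The faces of $\Ind(G)$ that meet $U$ in $\sigma$ are the sets $\sigma\cup\gamma$ with $\gamma\in X_\sigma$. If some edge of $M$ loses exactly one end, then $X_\sigma$ is a cone. Otherwise, $X_\sigma$ is the sphere $\Ind(M\setminus M(\sigma))$, and its facets $\gamma$ satisfy
\begin{equation}\label{eq:facet}
|\sigma\cup\gamma|=k-c+f(\sigma).
\end{equation}

\textit{Step 2: An extremal cocycle.}
Order the independent subsets of $U$ linearly, refining inclusion. For a cochain $\phi$ on $\Ind(G)$, define a cochain $\phi_\sigma$ on $X_\sigma$ by $\phi_\sigma(\gamma)=\phi(\sigma*\gamma)$. The \emph{index} of $\phi\ne0$ is the least $\sigma$ with $\phi_\sigma\ne0$. If $\phi$ is a cocycle of index $\sigma$, then $\phi_\sigma$ is a cocycle. If, moreover, $\phi_\sigma=\delta\eta$, regard $\eta$ as a cochain supported on the faces meeting $U$ in $\sigma$. Subtracting its coboundary from $\phi$, with the appropriate sign, gives zero or a cocycle of larger index.

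Among the non-liftable cocycles of degree $k-1$ on $\Ind(G)$, choose $\phi$ with the largest possible index $\sigma$. By the previous paragraph, $\phi_\sigma$ is not a coboundary. So $X_\sigma$ is a sphere, $\phi_\sigma$ has top degree, and \eqref{eq:facet} gives $f(\sigma)=c$.

\textit{Step 3: The choice of $W$.}
Choose $W$ maximal under inclusion subject to $\sigma\subseteq W\subseteq U$ and $f(W)\ge c$. Put $M'=M\setminus M(W)$ and $m=\#M'$. Let $G'$ be the subgraph induced on $(U\setminus W)\cup V(M')$, and let $z$ be the fundamental cycle of the sphere $\Ind(M')$. By maximality, every nonempty $\rho\subseteq U\setminus W$ satisfies $f(W\cup\rho)<f(W)$, that is,
\[
\#(M'\cap M(\rho))>|\rho|.
\]
Filter the relative cochain complex of $(\Ind(G'),\Ind(M'))$ by the intersection $\rho\ne\emptyset$ of a face with $U$. As in Step 1, the piece belonging to $\rho$ is acyclic or has cohomology only in degree
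\[
m-1+|\rho|-\#(M'\cap M(\rho))<m-1.
\]
Hence $H^m(\Ind(G'),\Ind(M');\Z)=0$. It follows that there is an integral cocycle $\omega$ of degree $m-1$ on $\Ind(G')$ with $\omega(z)=1$. (If $m=0$, then $G'$ has no vertices and this is trivial.)

\textit{Step 4: The complex $\Ind(G_W)$ has $p$-torsion.}
Suppose that it does not. There are no edges between $G_W$ and $M'$, so
\[
\Ind(G_W)*\Ind(M')\ \subseteq\ \Ind(G)\ \subseteq\ \Ind(G_W)*\Ind(G').
\]
Define a cocycle $\psi$ on $\Ind(G_W)$ by $\psi(\alpha)=\phi(\alpha*z)$. Let $\chi$ be the restriction to $\Ind(G)$ of the cocycle $\alpha*\beta\mapsto\psi(\alpha)\omega(\beta)$ on the larger join. By assumption, $\psi$ is liftable. Since $\omega$ is integral, $\chi$ is liftable, and therefore $\phi-\chi$ is not.

If $\chi(\alpha*\beta)\ne0$ for faces $\alpha$ and $\beta$, then $\phi_{\alpha\cap U}\ne0$, and so $(\alpha\cup\beta)\cap U\ge\alpha\cap U\ge\sigma$ in our order. Thus $\phi-\chi$ has index at least $\sigma$. The fundamental cycle of $X_\sigma$ is $z'*z$, where $z'$ is that of $\Ind(M(W)\setminus M(\sigma))$, and
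\[
\chi(\sigma*z'*z)=\psi(\sigma*z')\,\omega(z)=\phi(\sigma*z'*z).
\]
So $(\phi-\chi)_\sigma$ vanishes on the fundamental cycle of $X_\sigma$, and hence is a coboundary. By Step 2, $\phi-\chi$ is cohomologous to a cocycle of index larger than $\sigma$. This contradicts the choice of $\phi$.

The last assertion of the proposition follows by taking $k=d+1$.
\end{proof}

For arbitrary complexes on $n$ vertices, $\Tors\rH_1$ can be any group of order up to $e^{cn^2}$, for a constant $c>0$ \cite{Newman}. We now show that this is false for flag complexes. We use the triangle removal lemma \cite{RS}: for every $\varepsilon>0$ there is $\delta>0$ such that every graph on $n$ vertices with at most $\delta n^3$ triangles can be made triangle-free by deleting at most $\varepsilon n^2$ edges.

\begin{proposition}\label{prop:removal}
If $X$ is a flag complex on $n$ vertices, then the odd part of $|\Tors\rH_1(X)|$ is at most $e^{o(n^2)}$.
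\end{proposition}

\begin{proof}
Write $X=\Cl(\Gamma)$, where $\Gamma$ has no marks, so that $\Tors\rH_1(X)=\Tors Q_1(\Gamma)$. Fix $0<\varepsilon<1/10$ and take $\delta$ from the removal lemma. Call an edge \emph{heavy} if it lies in at least $\delta n$ triangles, and \emph{light} otherwise. A random choice gives a set $W$ of $O(\delta^{-1}\log n)$ vertices that contains a common neighbour of the ends of every heavy edge. The light edges span at most $\delta n^3$ triangles, so some set of at most $\varepsilon n^2$ edges contains an edge of each of these triangles. Let $\mathcal E_0$ consist of this set and of all edges meeting $W$. Then $|\mathcal E_0|\le2\varepsilon n^2$ for large $n$. Let $\mathcal E_1$ be the set of the remaining light edges.

Every heavy edge outside $\mathcal E_0$ lies in a triangle whose other two edges belong to $\mathcal E_0$. Use these triangles to eliminate all such heavy edges. We get a presentation of $Q_1(\Gamma)$ with generators $\mathcal E_0\cup\mathcal E_1$. Each relation has length at most $6$ and involves at most two members of $\mathcal E_1$, with coefficients $\pm1$.

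Write the relations as columns, and let $B$ be a nonsingular square submatrix of the largest possible size. Then $B$ has at most $n^2$ columns, and $|\Tors Q_1(\Gamma)|$ divides $\det B$. Let $B$ have $f\le2\varepsilon n^2$ rows from $\mathcal E_0$, and let $B_1$ be the matrix formed by its other rows.

We claim that a nonsingular square submatrix of $B_1$ has determinant $\pm2^e$, where $e$ is its corank over $\F_2$. Expanding along a row with a single nonzero entry changes neither the absolute value of the determinant nor this corank. If there is no such row, then every row and column has exactly two nonzero entries. The matrix then splits into signed incidence matrices of cycles. Each of these is nonsingular, so it has determinant $\pm2$, and its corank over $\F_2$ is one. This proves the claim.

Let $e_0$ be the number of rows of $B_1$ minus its rank over $\F_2$. A maximal square submatrix of $B_1$ is obtained by deleting $f$ columns, so its corank over $\F_2$ lies between $e_0$ and $e_0+f$. Each complementary minor has absolute value at most $6^f$. By Laplace expansion, $\det B$ is $2^{e_0}$ times an integer of absolute value at most
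\[
\binom{n^2}{f}12^f\le\exp\bigl(O(\varepsilon\log(1/\varepsilon))\,n^2\bigr).
\]
Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\section{The main theorems}\label{sec:main}

We now combine the constructions with the lower bounds, beginning with flag complexes in degrees at least two.

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}
\item[{\rm (a)}] Every finite abelian group $A$ is isomorphic to $\Tors\rH_2(X)$ for a flag complex $X$ with at most $(1+o(1))\lambda(|A|)$ vertices, as $|A|\to\infty$.
\item[{\rm (b)}] For almost all primes $p$, we have $\tau_p(d)>\lambda(p)$ for every $d$, and $\tau_p(d)=(1+o(1))\lambda(p)$ for every fixed $d\ge2$.
\item[{\rm (c)}] For almost all primes $p$, we have $\frac17\lambda(p)\le\tau_p(d)-2d\le(1+o(1))\lambda(p)$, uniformly in $d\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $q\ge2$, let $L$ be the least integer with $\binom L{\lfloor L/2\rfloor}\ge2q+1$. By Lemma~\ref{lem:word} and Proposition~\ref{prop:store}, the group $A$ is realized on at most
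\[
\Bigl(\frac L{\log_2q}+\frac{3L}q+o(1)\Bigr)^{1/2}\lambda(|A|)
\]
vertices. As $q\to\infty$, we have $L/\log_2q\to1$ and $L/q\to0$. This proves (a).

By (a) and suspension, for all primes $p$ and all $d\ge2$,
\begin{equation}\label{eq:upper}
\tau_p(d)\le\tau_p(2)+2(d-2)\le2d+(1+o(1))\lambda(p),
\end{equation}
where the error term does not depend on $d$. The lower bound in (b) is Proposition~\ref{prop:count}(a). Together with Proposition~\ref{prop:local}, it gives the lower bound in (c).
\end{proof}

\begin{remark}\label{rem:exceptional}
There is a constant $c<1$ such that $\tau_p(2)\le c\lambda(p)$ for infinitely many primes $p$. Indeed, by Hoheisel's theorem \cite{Hoheisel}, there is $\theta<1$ such that $[x,x+x^\theta]$ contains a prime for all large $x$. Taking $x=q^m$ gives a prime $p$ whose base $q$ expansion has a run of $(1-\theta)m-O(1)$ zeros. Add to the alphabet of Lemma~\ref{lem:word} one letter that has the effect of $q$ consecutive zeros. Then $\Z/p\Z$ is encoded by a word of length at most $(\theta+1/q+o(1))\log_qp$. The claim follows from Proposition~\ref{prop:store} for any sufficiently large fixed $q$.
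\end{remark}

\begin{corollary}\label{cor:betti}
For almost all primes $p$, the following hold.
\begin{enumerate}
\item[{\rm (a)}] For every fixed $r\ge3$, the least $i$ such that $\beta_{i,i+r}$ detects $p$ is $(1+o(1))\lambda(p)$.
\item[{\rm (b)}] Whenever $j-i\ge3$, the Betti number $\beta_{i,j}$ detects $p$ if $2i-j\ge(1+o(1))\lambda(p)$, and does not detect $p$ if $2i-j\le\frac18\lambda(p)$.
\item[{\rm (c)}] $\bigl(\frac{\sqrt3}2-o(1)\bigr)\lambda(p)\le b(p)\le(1+o(1))\lambda(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Remark~\ref{rem:hochster} throughout. The least $i$ in (a) is $\min\{\tau_p(r-1),\tau_p(r-2)\}-r$, so (a) follows from Theorem~\ref{thm:main}(b).

For (b), if $2i-j\ge\tau_p(2)$, then \eqref{eq:upper} gives $\tau_p(j-i-1)\le j$, and $\beta_{i,j}$ detects $p$. Conversely, if $\beta_{i,j}$ detects $p$, then Proposition~\ref{prop:local} gives $2i-j\ge\frac17\mu(p)-2$. This exceeds $\frac18\lambda(p)$ for almost all $p$.

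The upper bound in (c) follows from $b(p)\le\tau_p(2)-4$. For fixed $0<\varepsilon<1$, Proposition~\ref{prop:count}(b) shows that at most $x^{(1-\varepsilon)^2+o(1)}$ primes $p\le x$ satisfy $b(p)\le(1-\varepsilon)\frac{\sqrt3}2\lambda(p)$. These primes have relative density zero. Letting $\varepsilon$ tend to zero sufficiently slowly gives the lower bound.
\end{proof}

In the second row of the Betti table, the first column that detects $p$ is $\tau_p(1)-2$. The next theorem shows that it lies further to the right than in any fixed later row, by an unbounded factor.

\begin{theorem}\label{thm:degree-one}
As $p\to\infty$ through all primes, $\tau_p(1)=(\log p)^{1/2+o(1)}$ and $\tau_p(1)/\sqrt{\log p}\to\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:word} with $q=2$, there is a group with torsion subgroup $\Z/p\Z$ that has $O(\log p)$ generators and relations of length $O(\log p)$. Place the generators on the edges of a bipartite graph with $O(\sqrt{\log p})$ vertices. Proposition~\ref{prop:presentation} and Lemma~\ref{lem:marks} give $\tau_p(1)\le(\log p)^{1/2+o(1)}$. On the other hand, Proposition~\ref{prop:removal} gives $\log p=o(\tau_p(1)^2)$.
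\end{proof}

Finally, we drop the flag condition. A letter can then be stored in the link of a face, and there are exponentially many faces.

\begin{theorem}\label{thm:general}
As $|A|\to\infty$, the least number of vertices of a simplicial complex $X$ with $\Tors\rH_d(X)\cong A$ for some $d$ is $(1+o(1))\log_2\log_2|A|$.
\end{theorem}

\begin{proof}
The lower bound follows from Remark~\ref{rem:hadamard}. For the upper bound, consider any family $\mathcal G$ of $d$-faces and any family $\mathcal R$ of $(d+1)$-faces of a simplex, where $d\ge1$. Let $Y$ be the union of the $d$-skeleton with $\mathcal R$, and let $Y'$ be the $d$-skeleton with $\mathcal G$ removed. Attach a cone over $Y'$ to $Y$. As in Lemma~\ref{lem:marks}, the $d$-th homology of the result has the same torsion as the cokernel of the submatrix of the boundary matrix with rows $\mathcal G$ and columns $\mathcal R$. This costs one vertex, so it suffices to choose $\mathcal G$ and $\mathcal R$.

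By Lemma~\ref{lem:word} with $q=2$, we have $A\cong\Tors P(a_1\cdots a_T)$ for a fixed alphabet of width $r=4$, with $T=O(\log|A|)$. Let $m$ be the least integer with $\binom m{\lfloor m/2\rfloor}^m\ge T+2$. Then $m^2\le(1+o(1))\log_2\log_2|A|$. Take $m$ disjoint blocks of $m$ vertices each. The $\lfloor m/2\rfloor$-subsets of a block can be listed so that consecutive ones differ by exchanging one element (see \cite{Savage}). A Cartesian product of paths has a Hamiltonian path. Hence there are distinct sets $W_0,\dots,W_{T+1}$, all of the same cardinality, such that each symmetric difference $\pi_t=W_t\mathbin{\triangle}W_{t+1}$ is a pair inside one block. Note that $\pi_{t-1}\ne\pi_t$, and that $W_t$ contains exactly one element of each of these two pairs.

There are at most $m^3$ pairs inside blocks. Assign to them pairwise disjoint lists $F(\pi)$ of $r$ oriented edges in a complete bipartite graph on $O(m^{3/2})$ new vertices. For $t\in[T]$, let $F_t$ be the spanning subgraph with edges $F(\pi_{t-1})\cup F(\pi_t)$, and regard these two lists as the bases of $E_{t-1}$ and $E_t$. By Proposition~\ref{prop:presentation}, $F_t$ has an extension $\Gamma_t$ imposing $R_{a_t}$. We may place all the graphs $\Gamma_t$ inside one set of $m^{3/2+o(1)}$ vertices, disjoint from the blocks.

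Let $\mathcal G$ consist of the sets $e\cup W_t$, where $t\in[T]$ and $e$ is an unmarked edge of $\Gamma_t$. Let $\mathcal R$ consist of the sets $\theta\cup W_t$, where $\theta$ is a triangle of $\Gamma_t$, and of the sets $e\cup W_t\cup W_{t+1}$, where $1\le t<T$ and $e\in F(\pi_t)$.

The relations of the first kind give the group $\bigoplus_tQ_1(\Gamma_t)$. Consider a relation of the second kind. If one of its faces $e\cup W_u$ belongs to $\mathcal G$, then $e$ is an edge of $F_u$, because $F_u$ is induced in $\Gamma_u$. So $\pi_t\in\{\pi_{u-1},\pi_u\}$, and $W_u$ contains exactly one element of $\pi_t$. Since $W_u\subseteq W_t\cup W_{t+1}$, this forces $u\in\{t,t+1\}$. The relation therefore identifies $e\cup W_t$ with $e\cup W_{t+1}$, up to a sign that depends only on $t$. Orienting $W_1,W_2,\dots$ successively makes all these signs positive. The cokernel is then $P(a_1\cdots a_T)$, and we have used $m^2+m^{3/2+o(1)}$ vertices.
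\end{proof}

\end{document}
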